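\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bprf}{{\it Proof.~}}
\newcommand{\eprf}{\hfill $\square$ \bigskip\par}
\newcommand{\pitr}{\mathbb{P}_3}
\newcommand{\piu}{\mathbb{P}_1}
\newcommand{\ci}{\mathbb{C}}
\newcommand{\aq}{\tilde{A}_4}
\newcommand{\sq}{\tilde{S}_4}
\newcommand{\ac}{\tilde{A}_5}
\newcommand{\st}[1]{\medskip\noindent{\bf (#1)}}

\begin{document}

\begin{center}
{\Large Surfaces in $\pitr$ with the maximal number of skew lines}\\[0.3cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{0. Introduction.}
A set of lines in $\pitr(\ci)$ is called {\it skew} if the lines are pairwise disjoint. Let $s(d)$ be the largest number of skew lines on a smooth surface of degree $d$. Miyaoka \cite{miyaoka} proved that
\[
s(d)\leq 2d(d-2)\qquad\mbox{for } d\geq 4,
\]
and it is an open problem to find $s(d)$ and to decide when this bound is attained. In this note we solve the problem in degrees $6$ and $12$:
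\[
s(6)=48,\qquad s(12)=240.
\]
In both cases Miyaoka's bound is attained. The surfaces are
\begin{align*}
X_6:&\quad x_0x_1(x_0^4-x_1^4)=x_2x_3(x_2^4-x_3^4),\\
X_{12}:&\quad x_0x_1(x_0^{10}+11x_0^5x_1^5-x_1^{10})=x_2x_3(x_2^{10}+11x_2^5x_3^5-x_3^{10}).
\end{align*}
They have octahedral and icosahedral symmetry, respectively. In section {\bf 3.} we write down the lines, which form a single orbit under a group of symmetries of the surface. They are disjoint because no platonic solid has a rotation of order six.

In section {\bf 4.} we show that
\[
s(d)\geq d(d-1)\qquad\mbox{for every even } d\geq 6.
\]
In section {\bf 5.} we find, for every $d\geq 5$, the largest number of skew lines on a smooth surface of the form $\varphi(x_0,x_1)=\psi(x_2,x_3)$. It is given in the last column of the following table.

\renewcommand{\arraystretch}{1.3}
\begin{center}
\begin{tabular}{l||c|c||c}
degree $d$ & earlier lower bound & Miyaoka's bound & $\varphi=\psi$\\
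\hline
$6$ & $26$ & $48$ & $48$\\
$8$ & $96$ & $96$ & $56$\\
$12$ & $122$ & $240$ & $240$\\
even, $\geq 10$, $\neq 12$ & $d(d-2)+2$ & $2d(d-2)$ & $d(d-1)$\\
odd, $\geq 5$ & $d(d-2)+4$ & $2d(d-2)$ & $d(d-2)+4$
\end{tabular}
\end{center}
\renewcommand{\arraystretch}{1.0}

These results are related to earlier work as follows.
\begin{enumerate}
\item To our knowledge, $s(d)$ was known for only two degrees $d\geq4$. Kummer quartics give $s(4)=16$ (cf. \cite{nikulin}), and Bonnaf\'e \cite{bonnafe} recently found $96$ skew lines on Maschke's octic, so that $s(8)=96$.
\item Rams \cite{rams2} proved the general bound $s(d)\geq d(d-2)+2$. For odd degrees it was raised to $d(d-2)+4$ by Rams \cite{rams1} ($d=5$) and by Boissi\`ere and Sarti \cite{bs} ($d\geq 7$). For even $d\geq 10$ we add a term linear in $d$. We do not improve the bound for odd $d$, and the exact value of $s(d)$ remains open for $d\geq 5$, $d\neq 6,8,12$.
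\item The surfaces $\varphi=\psi$ are classical, and the description of all their lines, which we reprove in {\bf (2.1)}, is known \cite{chm}, \cite{bs}. In particular it is known that $X_6$ and $X_{12}$ contain $180$ and $864$ lines. What is new here is the choice of the skew lines among them, and the upper bounds of section {\bf 5.}
\item Equality in Miyaoka's bound is an equality of orbifold Chern numbers. So contracting the lines on $X_6$ and $X_{12}$ gives two compact quotients of the complex ball (section {\bf 6.}).
\end{enumerate}

\paragraph{1. Polyhedral groups.}
We recall some facts from \cite{klein}. Every finite subgroup of PGL$(2,\ci)$ is conjugate to a group of rotations of the sphere $\piu$. It is cyclic, dihedral, or the rotation group of a platonic solid. All its orbits on $\piu$ have the length of the group, with the exceptions listed below.

\renewcommand{\arraystretch}{1.3}
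\begin{center}
\begin{tabular}{l|ccccc}
group & $C_n$, $n\geq2$ & $D_n$, $n\geq 2$ & $A_4$ & $S_4$ & $A_5$\\
\hline
order & $n$ & $2n$ & $12$ & $24$ & $60$\\
short orbits & $1,1$ & $2,n,n$ & $4,4,6$ & $6,8,12$ & $12,20,30$
\end{tabular}
\end{center}
\renewcommand{\arraystretch}{1.0}

The zeros of the binary forms
\[
\varphi_6=xy(x^4-y^4),\qquad \varphi_{12}=xy(x^{10}+11x^5y^5-y^{10})
\]
are the vertices of a regular octahedron and of a regular icosahedron. Let $\sq$ and $\ac$ be the inverse images in SU$(2)$ of their rotation groups, and let $\aq\subseteq\sq$ be the inverse image of $A_4\subseteq S_4$. The groups $\aq$, $\sq$, $\ac$ have orders $24$, $48$, $120$. Throughout we put
\[
\varepsilon:=e^{2\pi i/12}.
\]

\st{1.1} (a) {\it We have $\varphi_6\circ g=\varphi_6$ for $g\in\aq$, and $\varphi_6\circ g=-\varphi_6$ for $g\in\sq\setminus\aq$.}\\
(b) {\it We have $\varphi_{12}\circ g=\varphi_{12}$ for $g\in\ac$.}\\
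(c) {\it No element of $\sq$ or $\ac$ has $\varepsilon$ or $\varepsilon^{-1}$ as an eigenvalue.}\\
\bprf
Each group permutes the zeros of its form, so it multiplies the form by a character. The degree is even, so this is a character of $S_4$, resp. $A_5$. The group $A_5$ has only the trivial character, which gives (b). The matrix ${\rm diag}(e^{2\pi i/8},e^{-2\pi i/8})\in\sq$ changes the sign of $\varphi_6$, so in the first case the character is the sign character. This gives (a). A matrix in SU$(2)$ with eigenvalue $\varepsilon^{\pm1}$ acts on $\piu$ with order six, and neither $S_4$ nor $A_5$ has an element of that order.
\eprf

\paragraph{2. Lines on the surfaces $\varphi=\psi$.}
Write the points of $\ci^4$ as pairs $(u,v)$ with $u=(x_0,x_1)$ and $v=(x_2,x_3)$. Let $\varphi$, $\psi$ be binary forms of degree $d\geq 3$, and consider
\[
X:\quad\varphi(u)=\psi(v).
\]
The gradient of a binary form vanishes at a non-zero vector exactly when this vector gives a multiple zero. So $X$ is smooth if and only if $\varphi$ and $\psi$ have simple zeros. We assume this from now on.

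For $g\in{\rm GL}(2,\ci)$ we denote by $\bar g$ the induced map of $\piu$, and by $L_g\subseteq\pitr$ the line given by the graph $\{(u,gu)\}$. For $p,q\in\piu$ we denote by $M_{p,q}$ the line joining the points $(p,0)$ and $(0,q)$.

\st{2.1} {\it The lines on $X$ are the lines $L_g$ with $\psi\circ g=\varphi$, and the lines $M_{p,q}$ with $\varphi(p)=\psi(q)=0$.}\\
\bprf
These lines clearly lie on $X$. A line which meets neither $\{u=0\}$ nor $\{v=0\}$ is the graph of an invertible matrix $g$, and it lies on $X$ only if $\psi\circ g=\varphi$.

Now let a line on $X$ meet $\{v=0\}$ at $(p,0)$, so that $\varphi(p)=0$. Let $(u_0,v_0)$ be a second point on the line. Then
\[
\varphi(sp+tu_0)=t^d\psi(v_0)
\]
for all $s,t$. The coefficient of $s^{d-1}t$ shows that the derivative of $\varphi$ at $p$ vanishes on $u_0$. Since $p$ is a simple zero, $u_0$ is a multiple of $p$. Hence $v_0\neq0$, $\psi(v_0)=0$, and the line is $M_{p,v_0}$. Lines meeting $\{u=0\}$ are treated in the same way.
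\eprf

The incidences can be read off from the definitions.

\st{2.2} (a) {\it $L_g$ meets $L_h$ if and only if $g^{-1}h$ has the eigenvalue $1$.}\\
(b) {\it $L_g$ meets $M_{p,q}$ if and only if $\bar g(p)=q$.}\\
(c) {\it $M_{p,q}$ meets $M_{p',q'}$ if and only if $p=p'$ or $q=q'$.}

\medskip
Suppose now that $\psi=\varphi$. Let $Z\subseteq\piu$ be the set of the $d$ zeros of $\varphi$, and put
\[
\Gamma:=\{\gamma\in{\rm PGL}(2,\ci)\mid\gamma(Z)=Z\},\qquad
G:=\{g\in{\rm GL}(2,\ci)\mid\varphi\circ g=\varphi\}.
\]
The group $\Gamma$ is finite because $d\geq3$. A matrix representing $\gamma\in\Gamma$ multiplies $\varphi$ by a constant, so $\gamma$ has exactly $d$ representatives in $G$. We call them the {\it lifts} of $\gamma$. In particular $G$ is finite.

\st{2.3} {\it Let $g\in G$, and let $w\neq0$ be a vector with $gw=w$ and $\varphi(w)=0$. Then $g=id$.}\\
\bprf
Since $g$ has finite order, there is a basis $w,w'$ of $\ci^2$ with $gw'=\lambda w'$. Let $c$ be the coefficient of $s^{d-1}t$ in $\varphi(sw+tw')$. It is not zero, because $w$ is a simple zero of $\varphi$. The invariance of $\varphi$ gives $\lambda c=c$, so $\lambda=1$.
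\eprf

\paragraph{3. The sextic and the dodecic.}
For $d=6,12$ the surface $X_d$ of the introduction is $\varphi_d(u)=\varphi_d(v)$. It is smooth. Consider the sets of matrices
\[
\Sigma_6:=\aq\ \cup\ \varepsilon\cdot(\sq\setminus\aq),\qquad
\Sigma_{12}:=\ac\ \cup\ \varepsilon\cdot\ac .
\]
In each case the two parts are disjoint, since their elements have determinant $1$ and $\varepsilon^2$, respectively. So $|\Sigma_6|=48$ and $|\Sigma_{12}|=240$.

\st{3.1} {\it For $d=6,12$ the lines $L_a$, $a\in\Sigma_d$, lie on $X_d$ and are pairwise disjoint. Hence $s(6)=48$ and $s(12)=240$.}\\
\bprf
We have $\varepsilon^6=-1$ and $\varepsilon^{12}=1$. So {\bf (1.1)}(a),(b) give $\varphi_d\circ a=\varphi_d$ for all $a\in\Sigma_d$, and the lines lie on $X_d$.

Let $a\neq b$ be in $\Sigma_d$. If they belong to the same part, then $a^{-1}b$ is an element of SU$(2)$ different from the identity. Such a matrix does not have the eigenvalue $1$. If they belong to different parts, then $a^{-1}b=\varepsilon^{\pm1}g$ with $g\in\sq$, resp. $g\in\ac$. By {\bf (1.1)}(c) this matrix does not have the eigenvalue $1$ either. So $L_a$ and $L_b$ are disjoint by {\bf (2.2)}(a).

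Finally, Miyaoka's bound $2d(d-2)$ equals $48$ for $d=6$ and $240$ for $d=12$.
\eprf

\st{3.2} {\it The lines in {\bf (3.1)} form one orbit under a group of projective automorphisms of $X_d$.}\\
\bprf
Let $\tilde H=\aq$ if $d=6$, and $\tilde H=\ac$ if $d=12$. The group $\tilde H\times\tilde H$ acts on $X_d$ by $(u,v)\mapsto(gu,hv)$. This map sends $L_a$ to $L_{hag^{-1}}$, so the two parts of $\Sigma_d$ give two orbits of lines.

Choose $c$ in the second part of $\Sigma_d$. The map $(u,v)\mapsto(v,cu)$ preserves $X_d$ and sends $L_a$ to $L_{ca^{-1}}$. It interchanges the two orbits.
\eprf

\paragraph{4. Dihedral surfaces.}
Let $d\geq5$, put $m:=d-2$, and take
\[
\varphi=\psi=xy(x^m-y^m).
\]
In the coordinate $\xi=x/y$ we have $Z=\{0,\infty\}\cup\mu_m$, where $\mu_m$ is the group of $m$-th roots of unity. The group $\Gamma$ contains the dihedral group
\[
D_m=\{\xi\mapsto\zeta\xi,\ \ \xi\mapsto\zeta/\xi\mid\zeta\in\mu_m\}.
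\]
Fix $\eta\in\mu_m$ with $\eta\neq1$. We will use the four lines
\[
M_{0,1},\quad M_{1,0},\quad M_{\infty,\eta},\quad M_{\eta,\infty}.\tag{$*$}
\]
They are pairwise disjoint by {\bf (2.2)}(c). Since $D_m$ preserves $\{0,\infty\}$, by {\bf (2.2)}(b) they meet no line $L_g$ with $\bar g\in D_m$.

\st{4.1} {\it If $d$ is even, this surface contains $d(d-1)$ skew lines.}\\
\bprf
Let $\Gamma_0\subseteq D_m$ be the subgroup of index two defined by $\zeta\in\mu_{m/2}$, and let $\Gamma_1:=D_m\setminus\Gamma_0$. The fixed points of a non-trivial element of $\Gamma_0$ are either $0$ and $\infty$, or the solutions of $\xi^2=\zeta$ with $\zeta\in\mu_{m/2}$. In both cases they belong to $Z$.

Let $\Sigma$ be the set of the $dm$ lifts of the elements of $\Gamma_1$. Let $a,b\in\Sigma$, and suppose that $g:=a^{-1}b$ fixes a vector $w\neq0$. We have $\bar g\in\Gamma_0$. If $\bar g$ is trivial, then $g$ is scalar, and so $g=id$. If $\bar g$ is not trivial, then $\varphi(w)=0$, which contradicts {\bf (2.3)}. Hence $a=b$, and the lines $L_a$, $a\in\Sigma$, are pairwise disjoint.

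To these we add the four lines $(*)$ and the $m-2$ lines $M_{\xi,\xi}$ with $\xi\in\mu_m\setminus\{1,\eta\}$. By {\bf (2.2)}(c) these $d$ lines are pairwise disjoint. Every element of $\Gamma_1$ interchanges the two cosets of $\mu_{m/2}$ in $\mu_m$, so it has no fixed point in $\mu_m$. By {\bf (2.2)}(b) the lines $M_{\xi,\xi}$ meet no $L_a$ with $a\in\Sigma$, and we have already seen this for the lines $(*)$. Altogether we have $dm+d=d(d-1)$ skew lines.
\eprf

The number in the next statement is the one found in \cite{rams1} and \cite{bs}. We include the argument because it is needed for {\bf (5.3)}.

\st{4.2} {\it If $d$ is odd, this surface contains $d(d-2)+4$ skew lines.}\\
\bprf
Take the $dm$ lifts of the maps $\xi\mapsto\zeta\xi$, $\zeta\in\mu_m$. The non-trivial maps among these fix only $0,\infty\in Z$. As in the previous proof, the corresponding lines are pairwise disjoint. Now add the lines $(*)$.
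\eprf

\paragraph{5. Upper bounds for the surfaces $\varphi=\psi$.}
Let $d\geq5$, and let $\mathcal{L}$ be a set of skew lines on a smooth surface $\varphi(u)=\psi(v)$. By {\bf (2.2)}(c) it contains at most $d$ lines $M_{p,q}$. So if the surface contains no line $L_g$, then $|\mathcal{L}|\leq d$. Otherwise a change of the coordinates $v$ makes $\psi=\varphi$, and we assume that this has been done. Put
\[
\Sigma:=\{g\in G\mid L_g\in\mathcal{L}\},
\]
and let $r$ be the smallest length of a $\Gamma$-orbit in $\piu\setminus Z$.

\st{5.1} {\it For every $p\in\piu\setminus Z$ we have $|\Sigma|\leq d\cdot|\{\bar g(p)\mid g\in\Sigma\}|$. In particular $|\Sigma|\leq dr$ and $|\mathcal{L}|\leq d(r+1)$.}\\
\bprf
Represent $p$ by a vector $w$ with $\varphi(w)=1$. The line $L_g$ passes through $(w,gw)$, so the vectors $gw$, $g\in\Sigma$, are all different. They satisfy $\varphi(gw)=1$, and each point of $\piu\setminus Z$ is represented by exactly $d$ vectors with this property.
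\eprf

\st{5.2} (a) {\it We have $r\leq d-2$, unless $Z$ is projectively equivalent to the set of vertices of a regular octahedron or icosahedron.}\\
(b) {\it If $d$ is odd and $r=d-2$, then in a suitable coordinate $Z=\{0,\infty\}\cup\mu_{d-2}$ and $\Gamma=D_{d-2}$.}\\
\bprf
Since $d\geq5$, there is nothing to prove for $r\leq2$. Let $r\geq3$. The set $Z$ is a union of orbits. It contains every orbit of length less than $r$, and it omits at least one orbit of length $r$. With the table of section {\bf 1.} and $d\geq5$ this leaves the following possibilities.

\renewcommand{\arraystretch}{1.3}
\begin{center}
\begin{tabular}{l|l}
$\Gamma$ & values of $r$, and the resulting condition on $d$\\
\hline
$C_n$ & $n$ ($d\geq n+2$)\\
$D_n$ & $n$ ($d\geq n+2$);\quad $2n$ ($d\geq 2n+2$)\\
$A_4$ & $4$ ($d\geq6$);\quad $6$ ($d\geq8$);\quad $12$ ($d\geq14$)\\
$S_4$ & $6$ ($d\geq8$);\quad $8$ ($d=6$ or $d\geq18$);\quad $12$ ($d\geq14$);\quad $24$ ($d\geq26$)\\
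$A_5$ & $12$ ($d\geq20$);\quad $20$ ($d=12$ or $d\geq42$);\quad $30$ ($d\geq32$);\quad $60$ ($d\geq62$)
\end{tabular}
\end{center}
\renewcommand{\arraystretch}{1.0}

We have $r>d-2$ only for $(\Gamma,d)=(S_4,6)$ and $(A_5,12)$. This proves (a).

In (b) the number $r$ is odd, so $\Gamma=C_n$ or $D_n$ with $n=r=d-2$. Then $Z$ consists of the two fixed points of $C_n$ and one further orbit of $C_n$. In a suitable coordinate $Z=\{0,\infty\}\cup\mu_n$. This set is preserved by $D_n$, so $\Gamma=D_n$.
\eprf

\st{5.3} {\it For $d\geq5$ the largest number of skew lines on a smooth surface $\varphi(x_0,x_1)=\psi(x_2,x_3)$ of degree $d$ is}
\[
\begin{array}{ll}
2d(d-2)&\mbox{\it if $d=6$ or $d=12$,}\\
d(d-1)&\mbox{\it if $d$ is even and $d\neq6,12$,}\\
d(d-2)+4&\mbox{\it if $d$ is odd.}
\end{array}
\]
\bprf
These numbers are attained by {\bf (3.1)}, {\bf (4.1)} and {\bf (4.2)}. For $d=6,12$ the upper bound is Miyaoka's. For the other even degrees it follows from {\bf (5.1)} and {\bf (5.2)}(a).

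Let $d$ be odd. If $r\leq d-3$, then {\bf (5.1)} gives $|\mathcal{L}|\leq d(d-2)$. Otherwise, by {\bf (5.2)}, we may assume that $Z=\{0,\infty\}\cup\mu_m$ and $\Gamma=D_m$, where $m=d-2=r$. There are two cases.

Suppose first that $\mathcal{L}$ contains a line $M_{p,q}$ with $p,q\in\mu_m$. Then $\bar g(p)\neq q$ for all $g\in\Sigma$. The group $D_m$ commutes with $\xi\mapsto-\xi$, so also $\bar g(-p)\neq-q$. Since $m$ is odd, $-p$ and $-q$ lie in the orbit $-\mu_m$, which has length $m$ and is disjoint from $Z$. Applying {\bf (5.1)} to the point $-p$ gives $|\Sigma|\leq d(m-1)$. Hence $|\mathcal{L}|\leq dm$.

In the remaining case every line $M_{p,q}$ in $\mathcal{L}$ has $p\in\{0,\infty\}$ or $q\in\{0,\infty\}$. By {\bf (2.2)}(c) there are at most four such lines, so $|\mathcal{L}|\leq dm+4$.
\eprf

\paragraph{6. Ball quotients.}
Let $Y$ be a normal projective surface with only quotient singularities, with local groups $G_y$. Put
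\[
e_{\rm orb}(Y):=e(Y)-\sum_y\Big(1-\frac1{|G_y|}\Big).
\]
We use the following theorem of \cite{miyaoka} and \cite{kns}. {\it If $K_Y$ is ample, then $K_Y^2\leq3e_{\rm orb}(Y)$. If equality holds, then $Y$ is the quotient of the unit ball in $\ci^2$ by a discrete group acting freely outside a discrete set.}

\st{6.1} {\it Contracting the lines of {\bf (3.1)} gives two compact ball quotients $Y_6$ and $Y_{12}$, with the following invariants.}

\renewcommand{\arraystretch}{1.3}
\begin{center}
\begin{tabular}{l|ccc}
 & singular points & $K^2$ & $e_{\rm orb}$\\
\hline
$Y_6$ & $48$ of type $\frac14(1,1)$ & $72$ & $24$\\
$Y_{12}$ & $240$ of type $\frac1{10}(1,1)$ & $2304$ & $768$
\end{tabular}
\end{center}
\renewcommand{\arraystretch}{1.0}

\noindent
\bprf
Let $L_1,\dots,L_N$ be skew lines on a smooth surface $X$ of degree $d\geq5$, and let $H$ be a plane section. We have $K_X=(d-4)H$, so $L_i^2=2-d$ by adjunction. Contracting the lines gives a map $\pi:X\rightarrow Y$ onto a projective surface with $N$ singular points of type $\frac1{d-2}(1,1)$. Since $\pi^*K_Y\cdot L_i=0$, we find
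\[
\pi^*K_Y=(d-4)\Big(H+\frac1{d-2}\sum_iL_i\Big),\qquad
K_Y^2=(d-4)^2\Big(d+\frac N{d-2}\Big).
\]
The class $\pi^*K_Y$ has positive square and is positive on every irreducible curve other than the $L_i$. So $K_Y$ is ample by the Nakai--Moishezon criterion. From $e(X)=d^3-4d^2+6d$ we get
\[
e_{\rm orb}(Y)=d^3-4d^2+6d-2N+\frac N{d-2},
\]
and therefore
\[
3e_{\rm orb}(Y)-K_Y^2=(d-1)^2\Big(2d-\frac N{d-2}\Big).
\]
This is the source of Miyaoka's bound. For $N=2d(d-2)$ the right hand side vanishes, and $K_Y^2=3d(d-4)^2$. Now put $d=6$ and $d=12$.
\eprf

We have not identified the two lattices, and we do not claim that they are new.

\end{document}
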